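\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\head}[1]{\vskip 3mm\noindent{\bf\boldmath #1}}

\title{Bi-maximal mixing at GUT, the reactor angle\\
and the neutrino mass scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the supersymmetric seesaw with any number of right-handed neutrinos,
we prove an all-orders lower bound on the renormalization needed to
generate $\theta_{13}$ from zero. With one-loop running, perturbative
Yukawa couplings and moderate $\tan\beta$, Bi-maximal mixing at the GUT
scale then requires $\sum m_i>0.073$~eV. A closed-form solution
reproduces all six best-fit oscillation parameters at
$\sum m_i=0.091$~eV and admits thermal leptogenesis.
\end{abstract}

\head{1. The model}
We add to the minimal supersymmetric standard model (MSSM) any number of
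right-handed neutrinos. Their Yukawa matrix $Y_\nu$ and mass matrix $M_R$
are arbitrary, except that their masses lie above the supersymmetry scale
$M_S\ge1$~TeV. At $M_X=2\times10^{16}$~GeV, in the charged lepton mass
basis, we impose
\begin{equation}
m^X\equiv v_u^2\,Y_\nu^TM_R^{-1}Y_\nu=O_B\,{\rm diag}(d_1,d_2,d_3)\,O_B^T,
\qquad
O_B=\frac12\begin{pmatrix}\sqrt2&\sqrt2&0\\-1&1&\sqrt2\\1&-1&\sqrt2
\end{pmatrix},
\end{equation}
with $v_u=\langle H_u\rangle$ and complex $d_i$. This is equivalent to
\begin{equation}
m^X_{e\mu}=-m^X_{e\tau},\qquad m^X_{\mu\mu}=m^X_{\tau\tau},\qquad
m^X_{ee}=m^X_{\mu\mu}-m^X_{\mu\tau}.
\label{bm}
\end{equation}

The running due to $Y_\nu$ can bring the solar angle down from $45^\circ$
to its observed value \cite{solar}. Kanemura et al.\ \cite{source}
combined this effect with leptogenesis, taking $Y_\nu^\dagger Y_\nu$
diagonal. Their model gives $|U_{e3}|$ of order $0.01$ at most, whereas
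the value since measured is $0.15$.

Below the seesaw scale the induced $\theta_{13}$ is known to be hard to
make large \cite{below}, and the scan of Zhang and Zhou \cite{ZZ} excludes
Bi-maximal mixing imposed there. Above that scale the differential
equations are known \cite{AKLRS}. Numerical examples reach
$\theta_{13}\sim5^\circ$ \cite{MX}, and the random scan of Gupta, Kang and
Kim \cite{GKK} reports points in the range allowed in 2014. Large running
from light pseudo-Dirac singlets was studied in \cite{BMOZ}, and the
related effect of non-canonical kinetic terms in \cite{kahler}. We know of
no bound valid for all $Y_\nu$ and $M_R$. In this note we derive one, and
construct solutions which come close to it.

By the non-renormalization theorem, the running acts only through wave
functions. Those of the singlets cancel in $Y_\nu^TM_R^{-1}Y_\nu$.
Therefore, to all orders and across all seesaw thresholds, the canonical
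lepton doublets and the neutrino mass matrix $m$ at low energy satisfy
\begin{equation}
L=S\,L^X,\qquad m^X\propto S^Tm\,S ,
\label{S}
\end{equation}
for an invertible matrix $S$. The same $S$ acts on the charged lepton
Yukawa matrix $Y_e$. We put $m_e=0$, so that the electron doublet is the
null vector of $Y_e$. If this vector is $e$ at low energy, it is
proportional to $S^{-1}e$ at $M_X$. We neglect threshold corrections from
soft terms and the small flavor-dependent running below $M_S$. The size of
the flavor-dependent renormalization is measured by
\begin{equation}
\ell=\ln\frac{\hbox{largest singular value of }S}
{\hbox{smallest singular value of }S}.
\end{equation}

\head{2. The renormalization effect}
We first bound $\ell$ from below by the data and from above by the
couplings. We then solve Eqs.~(\ref{bm}) and (\ref{S}) for $S$, and give a
singlet sector which generates this $S$.

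\head{The lower bound on $\ell$:}
Let $m_i$, $U$ and $\theta_{ij}$ be the low energy masses, mixing matrix
and angles. For $j=1,2$ define
\begin{equation}
a_j=\frac{(m_3-m_j)^2}{m_jm_3},\qquad a=\min(a_1,a_2),\qquad
A=\tan\theta_{13}\left[\frac{c_{12}^2m_1^2}{(m_3-m_1)^2}
+\frac{s_{12}^2m_2^2}{(m_3-m_2)^2}\right]^{-1/2}.
\end{equation}
Let $h$ denote the heaviest state at $M_X$ if the low energy ordering is
normal (NO), and the lightest if it is inverted (IO). If $h$ has no
electron component, then for all values of the phases
\begin{equation}
\sinh\ell\ \ge\ \frac{A}{1+A^2/a}\,.
\label{main}
\end{equation}

To prove this we may take all $m_i>0$, since a zero mass is reached by
letting an eigenvalue of $m^X$ tend to zero at fixed $S$. We may also
assume $\sinh^2\ell<a/4$, since the right-hand side of Eq.~(\ref{main})
never exceeds $\sqrt a/2$.

We use the basis $m={\rm diag}(m_1,m_2,m_3)$, in which $|e_i|=|U_{ei}|$.
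Put $Z=(SS^\dagger)^{-1}$. Its extreme eigenvalues obey
$z_+/z_-=e^{2\ell}$. The state $h$ is a vector $u$ with
$S^TmSu=d\,u^*$ and $d>0$. For $w=Su$ and $v=Zw$ we have
\begin{equation}
mw=d\,v^*,\qquad
|U^X_{eh}|^2=\frac{|e^\dagger v|^2}{(e^\dagger Ze)(v^\dagger Z^{-1}v)},
\label{eig}
\end{equation}
where $U^X$ is the mixing matrix at $M_X$. From $(z_+-Z)(Z-z_-)\ge0$ it
follows that
\begin{equation}
(z_++z_-)\,w^\dagger v\ \ge\ |v|^2+z_+z_-|w|^2\ \ge\
2\sqrt{z_+z_-}\,|w||v| .
\end{equation}
Thus $|w||v|\le w^\dagger v\cosh\ell$, which is the Kantorovich
inequality \cite{HJ}. By Eq.~(\ref{eig}), $d|v|=|mw|$ and
$d\,w^\dagger v\le\sum m_i|w_i|^2$. With the weights
$q_i=m_i|w_i|^2/\sum_km_k|w_k|^2$ we obtain
\begin{equation}
\sinh^2\ell\ \ge\ \Big(\sum_iq_im_i\Big)\Big(\sum_i\frac{q_i}{m_i}\Big)-1
=\sum_{i<k}q_iq_k\frac{(m_i-m_k)^2}{m_im_k}
\ \ge\ q_3R\ \ge\ a\,q_3(1-q_3),
\label{q}
\end{equation}
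where $R=a_1q_1+a_2q_2$.

Next we show that $q_3>1/2$. Up to a unitary change of basis at $M_X$,
$S=Z^{-1/2}$. Consider the path $Z^{-\sigma/2}$ with $0\le\sigma\le1$.
Along it, a ratio of two ordered masses changes at most by the factor
$e^{2\ell}$. The assumption $\sinh^2\ell<a/4$ means $e^{2\ell}<m_3/m_2$
for NO and $e^{2\ell}<m_1/m_3$ for IO. Hence $h$ stays non-degenerate and
$q_3$ is continuous in $\sigma$. It starts from 1. It cannot reach $1/2$,
because Eq.~(\ref{q}) holds all along the path.

Finally, $U^X_{eh}=0$ gives $e^\dagger v=0$. Since
$|v_i|^2\propto m_iq_i$, the triangle and Cauchy--Schwarz inequalities
give
\begin{equation}
|U_{e3}|^2m_3q_3\le\Big(\sum_{j=1,2}|U_{ej}|\sqrt{m_jq_j}\Big)^2
\le R\sum_{j=1,2}\frac{|U_{ej}|^2m_j}{a_j}=\frac{R\,|U_{e3}|^2m_3}{A^2}.
\end{equation}
So $R\ge A^2q_3$ and $\sinh\ell\ge Aq_3$. Put $q_*=a/(a+A^2)$. If
$q_3\ge q_*$, Eq.~(\ref{main}) follows at once. If $1/2<q_3<q_*$,
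Eq.~(\ref{q}) gives $\sinh^2\ell\ge aq_*(1-q_*)=A^2q_*^2$, which is again
Eq.~(\ref{main}). This completes the proof. Every step remains valid if
$A$ and $a$ are replaced by smaller positive numbers.

Bi-maximal mixing also allows $|U^X_{eh}|=1/\sqrt2$, if the $|d_i|$ are
ordered differently from the $m_i$. To control this case for NO, put
$\sin2\omega=2\sinh\ell/\sqrt a$ with $\omega<\pi/4$. Eq.~(\ref{q}) and
$q_3>1/2$ did not use $U^X_{eh}=0$, and they give $q_3\ge\cos^2\omega$.
If $\chi$ is the angle between $v$ and the third axis, Eq.~(\ref{eig})
then gives
\begin{equation}
|U^X_{eh}|\le e^{\ell}\sin(\theta_{13}+\chi),\qquad
\tan\chi\le\sqrt{m_2/m_3}\,\tan\omega .
\label{flip}
\end{equation}

\head{The upper bound on $\ell$:}
Here we work at one loop, and a prime denotes the derivative with respect
to the logarithm of the scale. Let $H=Y_\nu^\dagger Y_\nu$ have the
largest eigenvalue $\lambda$, and put $\lambda_X=\lambda(M_X)$. The
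flavor-dependent anomalous dimension of $L$ is the positive matrix
$(H+Y_e^\dagger Y_e)/16\pi^2$. With $s=\ln(M_X/\hbox{scale})$, we
therefore have $\ell\le\int ds\,(\lambda+y_\tau^2)/16\pi^2$. The equation
for $H$ is \cite{AKLRS}
\begin{equation}
16\pi^2H'=6H^2+\{Y_e^\dagger Y_e,H\}+2({\rm Tr}H-G)H,\qquad
G=3g_2^2+\tfrac35g_1^2-3y_t^2 .
\label{rge}
\end{equation}
Its expectation value in the leading eigenvector gives
$16\pi^2\lambda'\ge\lambda(8\lambda-2G)$. Here $G<1.9$, because
$g_{1,2}^2<0.52$. Decoupling a singlet subtracts a positive matrix from
$H$, and so can only lower $\lambda$. With
$\ell_\nu(s)=\int_0^s\lambda/16\pi^2$ and $k=1.9/8\pi^2$, we find
\begin{equation}
\lambda(s)\,e^{8\ell_\nu(s)}\le\lambda_Xe^{ks},\qquad\hbox{hence}\qquad
2\pi^2\big(e^{8\ell_\nu(s)}-1\big)\le\lambda_X\frac{e^{ks}-1}{k}.
\label{int}
\end{equation}
Since $s<30.7$, every singlet sector satisfies
\begin{equation}
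\ell\ \le\ \tfrac18\ln(1+2.31\,\lambda_X)+0.195\,\max y_\tau^2 .
\label{upper}
\end{equation}
The dependence on $\lambda_X$ is only logarithmic, because a large
coupling decreases quickly below $M_X$.

\head{The exact solution:}
We return to the flavor basis. For $\alpha,\beta=\mu,\tau$ put
$p_\alpha=m_{e\alpha}/m_{ee}$ and
$K_{\alpha\beta}=m_{\alpha\beta}-m_{ee}p_\alpha p_\beta$, and assume that
$m_{ee}$, $K_{\mu\mu}$ and $K_{\tau\tau}$ are nonzero. For any complex
$b$ with $x\neq0$, take
\begin{equation}
S=\begin{pmatrix}x&b-p_\mu&-b-zp_\tau\\0&1&0\\0&0&z\end{pmatrix},\qquad
z^2=\frac{K_{\mu\mu}}{K_{\tau\tau}},\qquad
x^2=2b^2+\frac{K_{\mu\mu}-zK_{\mu\tau}}{m_{ee}}.
\label{sol}
\end{equation}
Triangular matrices were used for canonical normalization by King et al.\
\cite{kahler}. Here they ensure that $Y_eS$ is diagonal. Substituting
$L=SL^X$ in
$L^TmL=m_{ee}(L_e+p_\mu L_\mu+p_\tau L_\tau)^2
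+K_{\alpha\beta}L_\alpha L_\beta$ gives
\begin{equation}
m_{ee}\big[xL^X_e+b(L^X_\mu-L^X_\tau)\big]^2
+K_{\mu\mu}\big[(L^X_\mu)^2+(L^X_\tau)^2\big]
+2zK_{\mu\tau}L^X_\mu L^X_\tau .
\end{equation}
The first two conditions in Eq.~(\ref{bm}) are manifest, and the third is
the definition of $x$. The mixing at $M_X$ is thus exactly Bi-maximal. Up
to a common factor, $d_{1,2}=m_{ee}x(x\mp\sqrt2\,b)$ and
$d_3=K_{\mu\mu}+zK_{\mu\tau}$.

The eigenvalues $X_1\ge X_2\ge X_0$ of $S^\dagger S$ are the roots of
\begin{equation}
(X-|x|^2)(X-1)(X-|z|^2)
=X\big[\,|S_{e\mu}|^2(X-|z|^2)+|S_{e\tau}|^2(X-1)\big].
\label{cubic}
\end{equation}
We write $\ell_j=\frac12\ln(X_j/X_0)$ for $j=1,2$, so that $\ell=\ell_1$.

\head{The right-handed neutrinos:}
Let $L_1,L_2,L_0$ be the components of $L^X$ along the eigenvectors of
$S^\dagger S$. We introduce six singlets with
\begin{equation}
W=\sum_{j=1,2}\Big[y_jN_jL_jH_u+MN_j\bar N_j+\bar N_j(f_j\cdot L^X)H_u
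+h_jn_jL_0H_u+\tfrac12M_jn_j^2\Big].
\label{W}
\end{equation}
The pairs $N_j,\bar N_j$ have the known linear seesaw structure
\cite{linear}, in which an approximate lepton number permits large $y_j$
at small $M$. The seesaw formula gives the quadratic form
\begin{equation}
(L^X)^Tm^XL^X=\frac{2v_u^2}{M}\sum_jy_jL_j(f_j\cdot L^X)
+(\xi_1+\xi_2)L_0^2,\qquad \xi_j=\frac{h_j^2v_u^2}{M_j}.
\label{form}
\end{equation}
Every quadratic form can be written in this way, so any $m^X$ is obtained.
We take $M=10^5$~GeV, for which $f_j\sim10^{-10}$.

We first neglect $f_j$, $h_j$ and the down-type Yukawa couplings in the
running. Then $L_1,L_2,L_0$ do not mix, and $L_j$ is rescaled relative to
$L_0$ by $\exp\int\lambda_j/16\pi^2$, where $\lambda_j=y_j^2$. If
$\int\lambda_j/16\pi^2=\ell_j$, the running generates Eq.~(\ref{sol}) up
to an overall factor and a unitary change of the low energy basis. We now
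show that this is achieved with $\lambda_X<4\pi$ whenever
\begin{equation}
\ell_1\le0.27,\qquad\ell_2\le0.135 .
\label{range}
\end{equation}

We take $M_S\simeq10$~TeV and $\tan\beta=10$. At the scale $M$ this
corresponds to $\alpha_{1,2,3}^{-1}\simeq53.5,\,31.6,\,14.9$ and
$y_t\le0.75$. Let $t=\ln(\hbox{scale}/M)$ run from 0 to $26.0$, and put
$\Lambda=\lambda_1+\lambda_2$ and
$\Gamma=\frac{16}3g_3^2+3g_2^2+\frac{13}{15}g_1^2$. Then
\begin{equation}
16\pi^2\lambda_j'=\lambda_j(6\lambda_j+2\Lambda-2G),\qquad
16\pi^2y_t'=y_t(6y_t^2+\Lambda-\Gamma).
\label{two}
\end{equation}
The first equation shows that
$\lambda_j(t)\exp(-6\int_0^t\lambda_j/16\pi^2)/\lambda_j(0)$ is
independent of $j$. By integration, so is
$(1-e^{-6\ell_j})/\lambda_j(0)$. This fixes $\lambda_2(0)/\lambda_1(0)$.
We raise both couplings from zero at this ratio. By continuity the
required $\ell_j$ are reached, provided that all couplings stay bounded in
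the range (\ref{range}).

To check this, note that $16\pi^2\Lambda'\ge\Lambda(5\Lambda-2G)$, so that
$\Lambda$ keeps growing once it exceeds $2.5$. Its mean is below $2.5$ by
Eq.~(\ref{range}), and hence $\int_0^t\Lambda\le2.5\,t$. The function
$\Gamma$ decreases and has the mean $4.83$, so
$\int_0^t\Gamma\ge4.8\,t$. Therefore
$F\equiv\exp\int_0^t(\Lambda-\Gamma)/8\pi^2\le e^{-2.3t/8\pi^2}$, and the
second equation gives
\begin{equation}
\frac1{y_t^2(t)}=\frac1{F(t)}\Big[\frac1{y_t^2(0)}
-\frac3{4\pi^2}\int_0^tF\Big]
\ge2.608-0.831\,e^{2.3t/8\pi^2}>\frac1{1.2}.
\end{equation}
It follows that $G>-2.27$. We now integrate the equation for $\lambda_1$
as in Eq.~(\ref{int}), with the inequality reversed. Using
$\int_0^{26}ds\,e^{-2.27s/8\pi^2}>18.3$, we obtain
\begin{equation}
\lambda_X\le\frac{2\pi^2}{18.3}\,e^{2\ell_2}\big(e^{8\ell_1}-1\big)
<10.9<4\pi .
\label{pert}
\end{equation}
The neglected couplings change $S$ at the level of $2\times10^{-3}$. When
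the $X_i$ are well separated, as they are below, this is absorbed by a
small shift of the $y_j$ and of the directions $L_j$.

\head{3. The input data}
We use NuFit~7.0, in the variant ``with ATM-IC23'' \cite{nufit}. For the
bounds we take the least favorable ends of the $3\sigma$ ranges for NO,
\begin{align}
&0.0206\le s_{13}^2\le0.0240,\qquad s_{12}^2\le0.322,\nonumber\\
&72.4\le\Delta m^2_{21}/{\rm meV}^2\le76.7,\qquad
\Delta m^2_{31}\ge2469~{\rm meV}^2 .
\end{align}
For the solutions we take $s_{12}^2=0.304$, $s_{13}^2=0.0224$ and
$\Delta m_{21}^2=74.5~{\rm meV}^2$, with
$\Delta m_{31}^2=2514~{\rm meV}^2$ for NO and
$\Delta m_{32}^2=-2526~{\rm meV}^2$ for IO. We choose the Majorana phases
so that $m=U^*{\rm diag}(m_1,m_2,m_3e^{-2i\delta})U^\dagger$, with $U$ in
the standard parametrization, and we choose ${\rm Re}\,z>0$.

We consider three points. Points I and III have the best-fit $\theta_{23}$
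and $\delta$ for NO and IO. Point II has NO, with $\theta_{23}$ inside the
$1\sigma$ range and $\delta$ inside the $2\sigma$ range of \cite{bari}.

\head{4. Predictions}

\head{$m_1$ and $\sum m_i$:}
For NO, both $A$ and $a$ decrease as $m_1$ grows. Their values at a trial
mass $\bar m$ may therefore be used for all $m_1\le\bar m$. Table~1 gives
three cases. In each of them, $m_1\le\bar m$ implies $2\sinh\ell<\sqrt a$
and $\chi<12^\circ$. Eq.~(\ref{flip}) then gives
$|U^X_{eh}|<e^{0.621}\sin21^\circ<1/\sqrt2$. Bi-maximal mixing thus forces
$U^X_{eh}=0$, whatever the order of the $|d_i|$. But then
Eqs.~(\ref{main}) and (\ref{upper}) contradict each other. We conclude
that $m_1>\bar m$.

\begin{table}[ht]
\centering
\begin{tabular}{ccc|cccc|c}
\hline
$\lambda_X\le$&$y_\tau\le$&$\ell\le$&$\bar m$ (meV)&$A\ge$&$a\ge$&
$\ell\ge$&$\sum m_i$ (meV)\\
\hline
$4\pi$&1&0.621&5&0.851&3.15&0.646&$>64.8$\\
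$4\pi$&0.2&0.434&10&0.507&2.07&0.436&$>73.8$\\
1&0.2&0.158&25&0.171&0.576&0.162&$>107$\\
\hline
\end{tabular}
\caption{Bounds for NO. The third column follows from Eq.~(\ref{upper}).
The seventh follows from Eq.~(\ref{main}) if $m_1\le\bar m$. The condition
$y_\tau\le0.2$ corresponds roughly to $\tan\beta\lesssim15$.}
\end{table}

For IO the oscillation data alone give $\sum m_i>98$~meV, so the first two
bounds on the sum hold for either ordering. The table also applies to
tri-bimaximal mixing, and to any other pattern, when the heaviest state at
$M_X$ has no electron component.

DESI and CMB data give $\sum m_i<64.2$~meV at 95\% C.L.\ in $\Lambda$CDM,
recently tightened to $59.2$~meV \cite{desi}. If either limit holds,
Bi-maximal mixing at $M_X$ is excluded for every singlet sector with
$\lambda_X\le4\pi$ and $y_\tau\le1$. With evolving dark energy the limit
is about $0.16$~eV \cite{desi}, and all three points below are allowed.

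\head{The mixing angles and $\delta$:}
Table~2 evaluates Eqs.~(\ref{sol}) and (\ref{cubic}). At each point the
input masses, angles and phases are reproduced by construction, and the
$|d_i|$ are distinct. All three points satisfy Eq.~(\ref{range}), so they
are realized with perturbative couplings.

At point I we have $A=0.281$ and $a=1.043$, and Eq.~(\ref{main}) requires
$\ell\ge0.258$. The solution has $\ell=0.264$. The inequality is therefore
attained to about 2\% at the best fit. Point I also belongs to the class
in the second row of Table~1. The smallest $\sum m_i$ compatible with
Bi-maximal mixing in that class thus lies between $73.8$ and $91.3$~meV.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccc}
\hline
&I (NO)&II (NO)&III (IO)\\
\hline
lightest mass&18&28&0\\
$s_{23}^2,\ \delta$&$0.480,\ 207^\circ$&$0.530,\ 270^\circ$&
$0.553,\ 287^\circ$\\
$b$&0.05&$p_\mu$&0.05\\
\hline
$m_{ee}$&19.37&29.05&48.63\\
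$p_\mu$&$-0.1303+0.0833i$&$0.0140+0.1077i$&$-0.0282-0.1076i$\\
$p_\tau$&$-0.2021+0.0867i$&$-0.0148+0.1014i$&$-0.0348-0.0968i$\\
$K_{\mu\mu}$&$24.81-20.03i$&$-16.18-0.18i$&$22.36$\\
$K_{\tau\tau}$&$24.58-21.34i$&$-11.07+0.18i$&$27.67$\\
$K_{\mu\tau}$&$5.38-20.68i$&$-42.44+0.01i$&$-24.87$\\
\hline
$|x|^2,\ |z|^2$&0.9921,\ 0.9795&1.1863,\ 1.4606&0.9248,\ 0.8083\\
$|S_{e\mu}|^2,\ |S_{e\tau}|^2$&0.0394,\ 0.0297&0,\ 0.0529&0.0177,\ 0.0079\\
$X_1,X_2,X_0$&1.291,\ 0.988,\ 0.762&1.649,\ 1.051,\ 1&
1.119,\ 0.884,\ 0.756\\
$\ell_1,\ \ell_2$&0.264,\ 0.130&0.250,\ 0.025&0.196,\ 0.078\\
$|d_1|,|d_2|,|d_3|$&17.9,\ 20.6,\ 50.6&34.1,\ 35.5,\ 67.5&41.7,\ 48.3,\ 0\\
\hline
$\sum m_i$&91.2&114.7&99.8\\
\hline
\end{tabular}
\caption{Three solutions. Masses, $K_{\alpha\beta}$ and $d_i$ are in meV.
The common factor in the $d_i$ is omitted.}
\end{table}

\head{$\langle m_\nu\rangle$:}
Neutrinoless double beta decay measures $|m_{ee}|$, which is $19$, $29$
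and $49$~meV at the three points. In the last row of Table~1, all phases
give
$|m_{ee}|\ge c_{13}^2(c_{12}^2m_1-s_{12}^2m_2)-s_{13}^2m_3>6$~meV.
This may be compared with the values of order 1~meV reported in
\cite{GKK} for couplings of that size and an older, wider range of
$\theta_{13}$.

\head{Lepton Flavor Violation:}
At point II, $S_{e\mu}=0$ and $X_0=1$, so $L_0$ is the muon doublet.
Consider the parity which reverses the sign of both muon superfields and
of $n_{1,2}$. It is broken only by $f_j\sim10^{-10}$. With
flavor-universal soft terms at $M_X$, the processes $\mu\to e\gamma$,
$\mu\to3e$, $\mu$--$e$ conversion and $\tau\to\mu\gamma$ are therefore
negligible for any slepton mass. Among the radiative decays only
$\tau\to e\gamma$ remains, whereas $\mu\to e\gamma$ dominates in
\cite{source}. Points I and III have no such parity, and there
$\mu\to e\gamma$ must be suppressed by the slepton spectrum.

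\head{Leptogenesis:}
Take $M\ll M_1\ll M_2$ and a reheating temperature above $M_1$. The
singlet $n_1$ decays only into $L_0$. The pairs do not couple to $L_0$,
apart from $f_j$, so the one-loop asymmetry comes from $n_2$ alone. The
supersymmetric formula of \cite{CRV} gives
\begin{equation}
\epsilon_1=-\frac{3M_1}{8\pi v_u^2}\,
\frac{{\rm Im}(\xi_1\xi_2^*)}{|\xi_1|}
=-\frac{3M_1|m_{00}|}{8\pi v_u^2}\,\sin\arg\frac{\xi_1}{m_{00}},
\qquad m_{00}=\xi_1+\xi_2 .
\end{equation}
At low energy $m_{00}=\nu^Tm\nu$, where $\nu$ is the unit eigenvector of
$SS^\dagger$ with the eigenvalue $X_0$. From Table~2,
$|m_{00}|\simeq43$, $16.5$ and $15$~meV. Eq.~(\ref{form}) fixes only the
sum of the $\xi_j$. Hence the phase of $\xi_1$, the washout parameter
$\tilde m_1=|\xi_1|$ and $M_1$ are all free.

The pairs do not erase the asymmetry. They violate lepton number at a rate
of at most about $f_j^2T\lesssim10^{-19}\,T$, while the expansion rate is
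above $10^{-13}\,T$ for $T\ge M$.

For strong washout one has $\eta_B\simeq-10^{-2}\kappa\,\epsilon_1$ with
$\kappa\simeq0.02\,(10~{\rm meV}/\tilde m_1)^{1.1}$ \cite{BDP}. For
$\tilde m_1=10$~meV and $\arg(\xi_1/m_{00})=\pi/2$, this gives
\begin{equation}
\eta_B\sim6\times10^{-10}\,\frac{M_1}{5\times10^{10}~{\rm GeV}}\,
\frac{|m_{00}|}{15~{\rm meV}} .
\end{equation}
This is an estimate. Superpartners, spectator and flavor effects, and the
running of $m_{00}$ change it by factors of order one, which are absorbed
in $M_1$. For $M_2\sim10M_1$ we have $|h_j|^2\lesssim10^{-3}$, so the
solutions of Table~2 are not disturbed.

\head{5. Summary}
Eq.~(\ref{main}) gives a lower bound on the renormalization which can turn
$\theta_{13}=0$ into the observed value. It holds to all orders, for any
singlet sector and any phases, and it is nearly attained at the best fit.
At one loop, with $\lambda_X\le4\pi$ and $y_\tau\le0.2$, Bi-maximal mixing
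at the GUT scale is impossible for $\sum m_i\le0.073$~eV. At
$\sum m_i=0.091$~eV it is compatible with all six oscillation parameters
and with leptogenesis. At $0.115$~eV the same construction also removes
$\mu\to e\gamma$.

The bounds include the case of three right-handed neutrinos, but our
solutions use six, and we have not determined the smallest mass sum for
exactly three. As in \cite{source}, the Bi-maximal form is imposed as a
boundary condition and is not derived from a flavor symmetry.

\end{document}
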